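\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the spectral Erd\H{o}s--Faudree--Rousseau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge of a graph is triangular if it lies in a triangle. Erd\H{o}s, Faudree
and Rousseau (1992) found the least number of triangular edges in an $n$-vertex
graph with more than $\lfloor n^2/4\rfloor$ edges. Li, Feng and Peng (2025)
obtained the spectral counterpart: if $n\ge 5432$ and
$\lambda(G)\ge\sqrt{\lfloor n^2/4\rfloor}$, then $G$ is a balanced complete
bipartite graph or has at least $2\lfloor n/2\rfloor-1$ triangular edges.
We give a short and self-contained proof of their theorem, valid for
$n\ge 1200$. One average against the Perron vector produces a large cut, a direct
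count shows that this cut contains all edges but at most one, and a single
eigenvalue inequality finishes the argument. The same three steps prove their
second theorem, which characterizes the balanced complete bipartite graph with
one extra edge.
\end{abstract}

{\bf Key words:} Triangular edges; spectral radius; maximum cut.

{\bf 2010 Mathematics Subject Classification.} 05C35; 05C50.

\section{Introduction}

Let $T_{n,2}$ be the complete bipartite graph with parts of sizes
$\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. By Mantel's theorem, an $n$-vertex
graph with more edges than $T_{n,2}$ has a triangle. Supersaturation problems ask
how much more is forced. For instance, Rademacher showed that such a graph has at
least $\lfloor n/2\rfloor$ triangles.

\subsection{The number of triangular edges}

Instead of the triangles, one may count the edges that they cover. These edges are
called {\it triangular}, and we write $\tau(G)$ for their number. The basic result
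is from \cite{EFR}.

\begin{theorem}[Erd\H{o}s--Faudree--Rousseau, 1992]\label{thm-EFR}
If $G$ has $n$ vertices and $e(G)>e(T_{n,2})$, then
$\tau(G)\ge 2\lfloor n/2\rfloor+1$.
\end{theorem}

Write $K_{a,b}^+$ for $K_{a,b}$ with one extra edge inside the part of size $a$.
This graph has $2b+1$ triangular edges, so
$K^+_{\lceil n/2\rceil,\lfloor n/2\rfloor}$ attains the bound. Graphs with any
larger number of edges were treated by F\"uredi and Maleki \cite{FM} and by
Gruslys and Letzter \cite{GL}.

\subsection{Spectral supersaturation}

Let $\lambda(G)$ be the largest adjacency eigenvalue of $G$. As
$\lambda(G)\ge 2e(G)/n$, the hypothesis of Theorem~\ref{thm-EFR} implies
$\lambda(G)>\lambda(T_{n,2})$, and one may ask what this weaker condition forces.
Bollob\'as and Nikiforov \cite{BN}, and independently Cioab\u{a}, Feng, Tait and
Zhang \cite{CFTZ}, showed that the number $t(G)$ of triangles satisfies
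\begin{equation}\label{eq-BN}
 e(G)\ge \lambda(G)^2-\frac{3t(G)}{\lambda(G)}.
\end{equation}
Ning and Zhai \cite{NZ} proved the spectral form of Rademacher's theorem.

\begin{theorem}[Ning--Zhai, 2023]\label{thm-NZ}
If $G\ne T_{n,2}$ has $n$ vertices and $\lambda(G)\ge\lambda(T_{n,2})$, then
$t(G)\ge\lfloor n/2\rfloor-1$.
\end{theorem}

Li, Feng and Peng \cite{LFP} then established the spectral form of
Theorem~\ref{thm-EFR}, which is the subject of this paper. More recently, Li, Liu
and Ning \cite{LLN} showed that under the hypothesis of Theorem~\ref{thm-NZ} some
edge lies in at least $\lambda(G)/3$ triangles. Zhao, You, Zeng and Zhang
\cite{ZYZZ} proved that $\lambda(G)\ge\sqrt{e(G)}$ implies
$\tau(G)\ge\lambda(G)$, unless $G$ is complete bipartite up to isolated vertices.
When $\lambda(G)$ is near $n/2$, these two results give about $n/3$ and $n/2$
triangular edges, whereas the sharp bound below is about $n$.

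\section{Main results}

\subsection{Triangular edges under a spectral condition}

The following two statements are Theorems 2.1 and 2.2 of Li, Feng and Peng
\cite{LFP}, where they are proved for $n\ge 5432$.

\begin{theorem}\label{thm-main}
If $G\ne T_{n,2}$ is a graph on $n\ge1200$ vertices and
\[ \lambda(G)\ge\lambda(T_{n,2}), \]
then $\tau(G)\ge 2\lfloor n/2\rfloor-1$.
\end{theorem}

The bound is attained for both parities of $n$; see \cite[Section 3.1]{LFP}.
A slightly larger spectral radius restores the bound of Theorem~\ref{thm-EFR}.

\begin{theorem}\label{thm-second}
If $G$ is a graph on $n\ge1200$ vertices and
\[ \lambda(G)\ge\lambda\bigl(K^+_{\lceil n/2\rceil,\lfloor n/2\rfloor}\bigr), \]
then $\tau(G)\ge 2\lfloor n/2\rfloor+1$, and equality holds exactly when
$G=K^+_{\lceil n/2\rceil,\lfloor n/2\rfloor}$.
\end{theorem}

\subsection{Our approach and earlier work}

\noindent{\bf Our approach.}
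The only earlier proof known to us is that of \cite{LFP}. It takes a counterexample
of maximum spectral radius and finds a large cut from (\ref{eq-BN}), the
Kruskal--Katona theorem and a supersaturation-stability theorem of Balogh et al.\
\cite{BBCLMS}. Seven further lemmas, which use a variant of Theorem~\ref{thm-EFR}
and a rewiring argument, eliminate two sets of exceptional vertices. The proof ends
with five subcases, settled by characteristic polynomials and
Theorem~\ref{thm-NZ}. We keep the outline and replace each of its three stages by
one short lemma.
\begin{enumerate}
\item[(i)] Some vertex neighborhood defines a cut with at least
$\lambda^2-6t(G)/\lambda$ edges (Lemma~\ref{lem-cut}).
\item[(ii)] If $\tau(G)\le n+1$, this cut is so nearly complete that {\it every}
edge outside it lies in more than $n/3+1$ triangles. There is room for only one
such edge (Lemma~\ref{lem-structure}). Hence no exceptional vertices arise, and
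$G$ need not be extremal.
\item[(iii)] One inequality bounds $\lambda$ for a bipartite graph plus an edge,
whatever the part sizes and the parity of $n$ (Lemma~\ref{lem-one}).
\end{enumerate}
We use only the Perron--Frobenius theorem and the trace formulas for the numbers of
edges and triangles. None of the results quoted above is needed.

\medskip
\noindent{\bf Earlier ideas.}
Averaging over the cuts defined by neighborhoods, with uniform weights, goes back
to Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}; see also
\cite{Sud,BBCLMS}. The Perron-weighted count of two-step walks in (i) is the
computation behind (\ref{eq-BN}), and it appears explicitly in
\cite[Section 3]{ZYZZ} and \cite[Lemma 2.1]{LLN}. Lemma~\ref{lem-cut} combines
these two devices and takes the place of \cite[Lemma 5.1]{LFP}. Comparing the
triangles on an edge with the pairs missing from a cut is also standard. It is used
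in \cite[Section 4.3.4]{LFP} when boundedly many pairs are missing, and the point
of (ii) is that it still suffices when $O(\sqrt n)$ pairs are missing.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec-pre} contains step (iii) and Section~\ref{sec-cut} contains step
(i). Section~\ref{sec-main} carries out step (ii) and proves
Theorem~\ref{thm-main}. Theorem~\ref{thm-second} is proved in
Section~\ref{sec-second}.

\medskip
\noindent{\bf Notation.}
Throughout, $G=(V,E)$ is a simple graph on $n$ vertices with adjacency matrix $A$,
and $\lambda=\lambda(G)$. We put $h=\lfloor n/2\rfloor$, so that
\[ \lambda(T_{n,2})^2=h(n-h)\ge\frac{n^2-1}{4}
   \qquad\text{and}\qquad \lambda(T_{n,2})\ge h\ge\frac{n-1}{2}. \]
The neighborhood and the degree of $v$ are $N(v)$ and $d(v)$. Given a partition
$V=S\cup T$, a {\it class-edge} has both ends in one part. The other edges are
{\it cross-edges}, and $e(S,T)$ is their number. A {\it Perron vector} is a
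non-negative eigenvector $\mathbf{x}$ for $\lambda$; it exists whether or not $G$
is connected. We write $x(U)=\sum_{v\in U}x_v$, so that $\lambda x_v=x(N(v))$.

\section{Preliminaries}\label{sec-pre}

We begin with the graphs that have a single class-edge.

\begin{lemma}\label{lem-one}
Let $\lambda\ge h\ge3$. Suppose that a partition $V=S\cup T$ has exactly one
class-edge, and that this edge lies in $k$ triangles. Then
\begin{equation}\label{eq-one}
 \lambda^2\le h(n-h)-(h-k)+\frac{h+k}{\lambda-1}.
\end{equation}
Equality forces $k=h$ and $G=K^+_{n-h,h}$. Conversely, $K^+_{n-h,h}$ attains
equality with $k=h$.
\end{lemma}

\begin{proof}
Say the class-edge is $uv$ with $u,v\in S$. Let $q=|T|$, let $K\subseteq T$ be the
set of the $k$ common neighbors of $u$ and $v$, and let $\mathbf{x}$ be a Perron
vector. Every $w\in T$ satisfies $\lambda x_w\le x(S)$. Thus $x(S)>0$, and after
scaling to $x(S)=\lambda$ we have $x_w\le1$ on $T$. The eigenvalue equation at
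$z\in S\setminus\{u,v\}$, and the sum of the equations at $u$ and $v$, give
\begin{equation}\label{eq-entries}
 \lambda x_z\le q,\qquad (\lambda-1)(x_u+x_v)\le x(T)+x(K)\le q+k.
\end{equation}
Therefore
\[
 \lambda^2=\lambda x(S)\le (n-q-2)q+\frac{\lambda(q+k)}{\lambda-1}
 =(n-1-q)q+k+\frac{q+k}{\lambda-1}=:f(q).
\]
The difference $f(q+1)-f(q)=n-2-2q+\frac1{\lambda-1}$ is positive for $q\le h-1$
and negative for $q\ge h$. So $f(q)\le f(h)$, which is (\ref{eq-one}).

If equality holds, then $q=h$ and all the bounds in (\ref{eq-entries}) are tight.
Hence $x_w=1$ on $T$, and $\mathbf{x}$ is positive on $S$ (both $x_u$ and $x_v$
are positive, since one of them is and $uv\in E$). Now $x(N(w))=\lambda=x(S)$
forces $N(w)=S$ for each $w\in T$, that is, $G=K^+_{n-h,h}$ and $k=h$.
Conversely, for this graph with its natural partition every step is an equality.
\end{proof}

\section{The Perron-weighted cut method}\label{sec-cut}

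The next lemma passes directly from the spectral radius to a large cut.

\begin{lemma}\label{lem-cut}
Every graph $G$ with at least one edge has a partition $V=S\cup T$ with
\[ e(S,T)\ge\lambda^2-\frac{6t(G)}{\lambda}
   \ge\lambda^2-\frac{(2\tau(G))^{3/2}}{\lambda}. \]
\end{lemma}

\begin{proof}
For $w\in V$, let $c_w=e(N(w),V\setminus N(w))$ and let $t_w$ be the number of
edges inside $N(w)$. Then $\sum_w t_w=3t(G)$ and, with $\mathbf{1}$ the all-ones
vector,
\[ (A^2\mathbf{1})_w=\sum_{v\in N(w)}d(v)=c_w+2t_w. \]
Take a Perron vector with $x(V)=1$. Since $\lambda x_w=x(N(w))\le1$, we get
\[
 \lambda^2=\mathbf{x}^{\top}A^2\mathbf{1}=\sum_{w\in V}x_w(c_w+2t_w)
 \le\max_{w\in V}c_w+\frac{6t(G)}{\lambda}.
\]
This is the first inequality. For the second, let $\mu_1,\dots,\mu_n$ be the
eigenvalues of the graph formed by the triangular edges. That graph has the same
triangles as $G$, so
\[ 6t(G)=\sum_i\mu_i^3\le\Bigl(\sum_i\mu_i^2\Bigr)^{3/2}=(2\tau(G))^{3/2}.
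   \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\begin{lemma}\label{lem-structure}
If $n\ge1200$, $\lambda\ge\lambda(T_{n,2})$ and $\tau(G)\le n+1$, then some
partition of $V$ has at most one class-edge.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-cut} gives a partition $V=S\cup T$ with
\[
 e(S,T)\ge\frac{n^2-1}{4}-\frac{4\sqrt2\,(n+1)^{3/2}}{n-1}
 >\frac{n^2-1}{4}-5.7\sqrt n,
\]
because $4\sqrt2<5.66$ and $(n+1)^{3/2}/(n-1)<1.003\sqrt n$ for $n\ge1200$.

Consider any class-edge $uv$, say inside $S$, and let $k$ be the number of common
neighbors of $u$ and $v$ in $T$. Each of the other $|T|-k$ vertices of $T$ misses
$u$ or $v$, so
\[ e(S,T)\le(|S|-1)|T|+k\le\frac{(n-1)^2}{4}+k. \]
Comparing the two bounds yields
\[ k>\frac{n-1}{2}-5.7\sqrt n\ge\frac n3+1, \]
where the last step is $n-9\ge34.2\sqrt n$, true for $n\ge1200$. Thus each end of
a class-edge is incident with more than $n/3+1$ triangular cross-edges.

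Two distinct class-edges would have at least three ends between them. Any three
vertices span at most two cross-edges, so at most two edges are counted twice, and
\[ \tau(G)>3\Bigl(\frac n3+1\Bigr)-2=n+1. \]
This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
Suppose that $\tau(G)\le2h-2$, and take the partition $V=S\cup T$ of
Lemma~\ref{lem-structure}. If there is no class-edge, then $G$ is a subgraph of
$K_{|S|,|T|}$, and $\lambda\le\sqrt{|S||T|}\le\lambda(T_{n,2})$. Both inequalities
must be equalities, so $G=T_{n,2}$, which was excluded.

Hence there is exactly one class-edge, lying in $k$ triangles, say. If $k\ge1$,
these triangles cover $2k+1$ edges, so in any case $k\le h-2$. Then
(\ref{eq-one}) is strict, and since $\lambda\ge h$,
\[ \lambda^2<h(n-h)-2+\frac{2h-2}{h-1}=h(n-h)=\lambda(T_{n,2})^2. \]
This contradicts the hypothesis.
\end{proof}

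\section{Proof of Theorem \ref{thm-second}}\label{sec-second}

\begin{proof}[{\bf Proof of Theorem \ref{thm-second}}]
Put $\lambda^+=\lambda(K^+_{n-h,h})$. As $\tau(K^+_{n-h,h})=2h+1$, it is enough to
show that $\lambda\ge\lambda^+$ and $\tau(G)\le2h+1$ force $G=K^+_{n-h,h}$.
Since $\lambda^+>\lambda(T_{n,2})$, the graph $G$ is not bipartite. So
Lemma~\ref{lem-structure} gives a partition with exactly one class-edge, and this
edge lies in $k\le h$ triangles. The function $g(y)=y^2-2h/(y-1)$ is increasing
for $y>1$. Applying Lemma~\ref{lem-one} to $G$ and to $K^+_{n-h,h}$, we obtain
\[ g(\lambda)\le h(n-h)=g(\lambda^+)\le g(\lambda). \]
Thus equality holds in (\ref{eq-one}), and $G=K^+_{n-h,h}$.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem-structure} also gives a stability statement. Suppose
that $\lambda(G)\ge\lambda(T_{n,2})$ and that $G$ cannot be made bipartite by
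deleting at most one edge. Then
\[ \tau(G)\ge\frac{3n}{2}-O(\sqrt n). \]
Indeed, we may assume $\tau(G)\le3n/2$. The error term in Lemma~\ref{lem-cut} is
then $O(\sqrt n)$, so each of three ends of class-edges meets at least
$n/2-O(\sqrt n)$ triangular cross-edges. The constant $3/2$ is best possible, as
one sees by adding a path with two edges to one part of $T_{n,2}$.

The assumption $n\ge1200$ matters only in Lemma~\ref{lem-structure}, where an error
of order $\sqrt n$ must be smaller than about $n/6$. Our argument does not decide
whether Theorems~\ref{thm-main} and~\ref{thm-second} hold for all smaller $n$.

\end{document}
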